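\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\title{A Classification of the Components of\\ Resonance Graphs on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which graphs occur as connected components of resonance graphs on closed surfaces, with no restriction on the set of allowed even faces. A component is median unless every face is flipped in it and the odd cycles of the embedded graph are exactly its one-sided cycles. In that case it is median only if it is $K_2$ or $C_4$. Conversely, every finite median graph occurs, and the other components are exactly the nonmedian components of source-to-sink graphs of connected, locally connected graphs. This replaces the hypothesis of a theorem of Wang and Kang by a necessary and sufficient condition, and shows that its conclusion cannot be strengthened. We also prove that their tree quotients are paths.
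\end{abstract}

\section{Introduction}\label{sec:intro}
Let $G$ be a finite simple graph with vertex set $V(G)$ and edge set $E(G)$, and let $\M(G)$ be its set of perfect matchings. Suppose that $G$ is drawn on a surface. If the edges around a face lie alternately inside and outside a perfect matching, then exchanging their roles gives a second perfect matching. The resonance graph records these exchanges. It comes from the chemistry of benzenoids, and was studied by Zhang, Guo, and Chen \cite{ZGC} under the name $Z$-transformation graph.

For bipartite graphs on orientable surfaces, the main tool is the height function, which goes back to Thurston \cite{Thurston}. Propp \cite{Propp} and Lam and Zhang \cite{LamZhang} found distributive lattices in this setting, and Zhang, Lam, and Shiu \cite{ZLS} proved medianity for plane weakly elementary bipartite graphs. Zhang and Qian \cite{ZhangQian}, working with orientations, allow any set of forbidden faces and observe that directed cycles of flips appear when this set is empty. Less is known about which graphs actually arise. Some distributive lattices do not come from plane bipartite graphs \cite{WZY}, and there are characterizations within special plane classes, due to Vesel \cite{Vesel} and to Che, Tratnik, and \v Zigert Pleter\v sek \cite{CTZ}.

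Our conventions are those of \cite{TratnikYe,WangKang}. Surfaces are closed and connected, and may be nonorientable. If $G$ is embedded in a surface $\Sigma$, the components of $\Sigma\setminus G$ are its \emph{faces}. They form a set $\F(G)$, and they need not be discs. We call a face $f$ \emph{even} when its frontier is a cycle of even length, and we write $E(f)$ for the edge set of that cycle. Given a set $\F$ of even faces, called the \emph{allowed} faces, the \emph{resonance graph} $R(G;\F)$ is the graph on $\M(G)$ in which $M$ and $N$ are adjacent if $M\triangle N=E(f)$ for some $f\in\F$. We then say that $f$ is \emph{$M$-alternating} and that $N$ arises by \emph{flipping} $f$. For a component $H$ of $R(G;\F)$, let $\F_H$ be the set of allowed faces that are alternating for some $M\in V(H)$.

In a connected graph $H$ with distance $d_H$, the interval $I_H(x,y)$ consists of the vertices on shortest paths from $x$ to $y$. We call $H$ \emph{median} if the three intervals determined by any three vertices have exactly one vertex in common. Wang and Kang recently proved the following conjecture of Tratnik and Ye \cite{TratnikYe}.

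\begin{theorem}[Wang and Kang \cite{WangKang}]\label{thm:wk}
If $\F\ne\F(G)$, then all components of $R(G;\F)$ are median.
\end{theorem}

They also note that $\F_H\neq\F(G)$ suffices for a given component $H$. Some hypothesis is needed, since Tratnik and Ye found a plane graph whose resonance graph is a triangle when all faces are allowed. Two questions remain: what happens when every face is flipped, and whether anything more than medianity can be said. We answer both.

Call the embedding of $G$ \emph{balanced} if the one-sided cycles of $G$ are exactly its odd cycles. These are the parity embeddings of Lins \cite{Lins}. On an orientable surface the condition says that $G$ is bipartite. Call a component $H$ \emph{rotating} if $G$ has at least two faces, the embedding is balanced, and $\F_H=\F(G)$.

\begin{theorem}\label{thm:main}
Let $G$ be embedded in a surface, let $\F$ be any set of even faces, and let $H$ be a component of $R(G;\F)$. Then $H$ is median if and only if $H$ is not rotating or $H$ is isomorphic to $K_2$ or $C_4$.
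\end{theorem}

To describe the exceptions, let $\Gamma$ be a connected simple graph with at least two vertices. Its \emph{source-to-sink graph} $S(\Gamma)$ has the acyclic orientations of $\Gamma$ as vertices, two being adjacent if one arises from the other by reversing all edges at a source. This move was studied by Pretzel \cite{Pretzel}, and the components of $S(\Gamma)$ correspond to the toric posets of Develin, Macauley, and Reiner \cite{DMR}. A graph is \emph{locally connected} if the neighbours of each vertex induce a connected subgraph.

\begin{theorem}\label{thm:class}
A finite graph is isomorphic to a component of a resonance graph on some surface if and only if it is median or it is isomorphic to a component of $S(\Gamma)$ for a connected, locally connected graph $\Gamma$ with at least three vertices. Under the restriction $\F\neq\F(G)$, the graphs that occur are exactly the finite median graphs, and all of them occur on orientable surfaces.
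\end{theorem}

Wang and Kang count flips modulo two and show that a cube complex is simply connected. We count flips with signs instead. Identify edge sets with their incidence vectors. A \emph{sign vector} $\chi_f\in\Z^{E(G)}$ of an even face $f$ takes the values $1$ and $-1$ alternately around $f$ and vanishes elsewhere; we fix one of the two choices for each face. The signed counts are the heights of Thurston and Propp, except that no bipartition or orientation is used to choose the signs. Since an edge lies on at most two faces, the heights are governed by inequalities in two variables, and this is the source of medianity.

Heights also determine the metric. For $f\in\F$, let $T_f$ be the quotient of $H$ obtained by contracting all edges that are not flips of $f$ and merging parallel edges. For $\F\neq\F(G)$, Wang and Kang \cite[Theorem~1.3]{WangKang} prove that each $T_f$ is a tree and that $H$ is isometric in the product of these trees.

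\begin{theorem}\label{thm:metric}
For any component $H$ of $R(G;\F)$ and any $M,N\in V(H)$,
\[
 d_H(M,N)=\min\Bigl\{\sum_{f}|h_f| : h\in\Z^{\F_H},\ N-M=\sum_{f}h_f\chi_f\Bigr\}.
\]
If $H$ is not rotating, then the equation for $h$ has a unique solution, every $T_f$ is a path, and $H$ embeds isometrically in the Cartesian product of these paths.
\end{theorem}

The realization of median graphs can be made precise on a prescribed surface. Recall that the edges of a median graph $H$ fall into $\Theta$-classes, one for each coordinate of its isometric embedding in a hypercube. The \emph{$\tau$-graph} $H^\tau$ of Vesel \cite{Vesel} and Klav\v zar and Kov\v se \cite{KK} has these classes as vertices. Two classes are adjacent if they contain edges $uv$ and $vw$ that lie in no common $4$-cycle.

\begin{theorem}\label{thm:surface}
For a surface $\Sigma$ and a finite graph $H$, the following are equivalent.
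\begin{enumerate}
\item[(i)] The graph $H$ is median and $H^\tau$ embeds in $\Sigma$.
\item[(ii)] For some $G$ embedded in $\Sigma$ and some $\F\neq\F(G)$, the graph $H$ is isomorphic to a component of $R(G;\F)$ in which every $T_f$ has at most one edge.
\end{enumerate}
\end{theorem}

By \cite[Corollary~5.1]{WangKang}, the condition on $T_f$ says that the hypercube embedding of Tratnik and Ye is isometric. We do not have a characterization on a prescribed surface without this condition.

Section~\ref{sec:signs} finds the linear relations among sign vectors. Section~\ref{sec:heights} introduces heights and treats the components that are not rotating. Section~\ref{sec:rotating} treats the rotating ones and proves Theorems~\ref{thm:main} and~\ref{thm:metric}. Section~\ref{sec:realization} contains the constructions for Theorems~\ref{thm:class} and~\ref{thm:surface}. Section~\ref{sec:consequences} gives consequences, including a test for two matchings to lie in one component, and shows the limits of the realization results.

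\section{Facial incidences and signs}\label{sec:signs}
If $G$ has only one face, then $\F$ is empty or $G$ is an even cycle. Every component is then $K_1$ or $K_2$, and our statements about it are immediate. We therefore assume that $G$ has a perfect matching and has $n\geq2$ faces.

The \emph{face dual} is the multigraph on $\F(G)$ in which each edge of $G$ joins the faces on its two sides. It can be drawn in $\Sigma$ in the usual way. The edges at a vertex divide a small disc around that vertex into \emph{sectors}. The following is the only result of \cite{WangKang} used in our proofs.

\begin{lemma}[{\cite[Lemma~2.1]{WangKang}}]\label{lem:incidence}
The face dual is connected. A face bounded by a cycle contains just one sector at each vertex of that cycle, and lies on just one side of each of its edges.
\end{lemma}

For a set $A$ of even faces and $h\in\Z^A$, put
\[
 Dh=\sum_{f\in A}h_f\chi_f .
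\]
The entries of $Dh$ on the edges at any vertex add up to zero. Hence, for $M\in\M(G)$, the vector $M+Dh$ is a perfect matching as soon as its entries lie in $\{0,1\}$. A face $f$ is $M$-alternating exactly when $M+\chi_f$ or $M-\chi_f$ is a perfect matching, and this matching is then the result of the flip. We write $\one_B$ for the indicator vector of $B\subseteq A$, and $\one$ for $\one_A$.

For cellular embeddings the next lemma is known in terms of alternating orientations of the dual; see \cite{FKM}. We include a proof that applies to all embeddings.

\begin{lemma}\label{lem:balanced}
Suppose that all faces are even. The embedding is balanced if and only if the sign vectors can be chosen so that $\sum_{f\in\F(G)}\chi_f=0$. For such a choice, each vertex has a sense of rotation in which the sector of a face $f$ is entered across an edge with $\chi_f=-1$ and left across an edge with $\chi_f=1$.
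\end{lemma}
\begin{proof}
Choose a sense of rotation at each vertex. Call an edge \emph{twisted} if the rotations at its two ends cross it in the same direction. This happens exactly when the two local orientations disagree along the edge. Thus a cycle is one-sided if and only if it has an odd number of twisted edges. If some choice twists every edge, the embedding is therefore balanced. Conversely, in a balanced embedding choose rotations that twist all edges of a maximal spanning forest. Every other edge is then twisted too, as its fundamental cycle shows.

Suppose that all edges are twisted. Each edge is crossed in a definite direction; give the sign $1$ to the side that is left and $-1$ to the side that is entered. Every sector is bounded by one side of each sign. By Lemma~\ref{lem:incidence}, the signs alternate around each face and so define sign vectors. These cancel on every edge.

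Suppose conversely that $\sum\chi_f=0$. Give each side of an edge $e$ the sign $\chi_f(e)$, where $f$ is the face on that side. The two sides of an edge have opposite signs, and so do the two sides bounding a sector. At each vertex there is consequently a rotation that crosses every edge from its positive side to its negative side. These rotations twist all edges and have the stated property.
\end{proof}

\begin{lemma}\label{lem:kernel}
The map $D$ is injective on $\Z^A$ unless $A=\F(G)$ and the embedding is balanced. In that case, with the signs of Lemma~\ref{lem:balanced}, its kernel is $\Z\one$.
\end{lemma}
\begin{proof}
Let $Dh=0$ with $h\neq0$, and put $h_f=0$ for $f\notin A$. If distinct faces $f,g$ lie on the two sides of an edge $e$, then $0=(Dh)(e)=\pm h_f\pm h_g$. As the dual is connected, $|h_f|$ is a nonzero constant. Hence $A=\F(G)$, and replacing $\chi_f$ by $-\chi_f$ whenever $h_f<0$ makes the sign vectors sum to zero. By Lemma~\ref{lem:balanced} the embedding is balanced. When the sign vectors sum to zero, we have $(Dh)(e)=\pm(h_f-h_g)$, so the kernel consists of the constant vectors.
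\end{proof}

\section{Heights and medianity}\label{sec:heights}
We regard a subset of $\Z^A$ as a graph, joining points at $\ell_1$-distance one. The next lemma is essentially known. Closure under medians is proved, for example, by Kimura and Suzuki \cite[Proposition~3.2]{KS}, and the Boolean case of the distance statement appears in \cite{GKMP}.

\begin{lemma}\label{lem:median}
Let $P\subseteq\Z^A$ be the set of integer solutions of a system of linear inequalities, each involving at most two variables. Every component $K$ of $P$ is a median graph, possibly infinite, and $d_K(x,y)=\|x-y\|_1$.
\end{lemma}
\begin{proof}
Let $m=\mu(x,y,z)$ be the coordinatewise median of $x,y,z\in P$, and let $\alpha h_f+\beta h_g\leq c$ be one of the inequalities. At least two of the three choices $h=x,y,z$ satisfy $\alpha h_f\geq\alpha m_f$, and at least two satisfy $\beta h_g\geq\beta m_g$. Some choice satisfies both, so $m$ obeys the inequality. Thus $P$ is closed under $\mu$.

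Fix $x,y\in V(K)$. The map $r(z)=\mu(x,y,z)$ sends $P$ into itself, fixes $x$ and $y$, and takes adjacent points to adjacent or equal points. It therefore maps $K$ into $K$. Its image lies in the box of points that are coordinatewise between $x$ and $y$. If $x\neq y$, applying $r$ to a path from $x$ to $y$ produces a neighbour of $x$ in this box, and that neighbour is closer to $y$ in the $\ell_1$-norm. Induction gives $d_K(x,y)=\|x-y\|_1$. Hence $I_K(x,y)$ is the part of $K$ in the box. The three boxes determined by $x,y,z\in V(K)$ share only the point $\mu(x,y,z)$, which belongs to $K$.
\end{proof}

Fix a component $H$ of $R(G;\F)$ and a matching $M_*\in V(H)$. Put
\[
 P=\{h\in\Z^{\F_H}: 0\leq M_*+Dh\leq1\},\qquad \pi(h)=M_*+Dh,
\]
where the inequalities are taken entrywise. Let $\widetilde H$ be the component of $P$ containing $0$. The map $\pi$ takes edges of $\widetilde H$ to edges of $H$. Conversely, every step of a walk in $H$ adds or subtracts some $\chi_f$ with $f\in\F_H$. Recording these steps lifts a walk starting at $M_*$ to a walk in $\widetilde H$ starting at $0$. In particular $\pi$ maps $V(\widetilde H)$ onto $V(H)$.

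\begin{proposition}\label{prop:heights}
The graph $\widetilde H$ is median, and its distance is the $\ell_1$-distance. If $H$ is not rotating, then $\pi\colon\widetilde H\to H$ is an isomorphism.
\end{proposition}
\begin{proof}
An edge of $G$ lies on at most two faces, so each inequality defining $P$ involves at most two variables. Lemma~\ref{lem:median} gives the first assertion. If $H$ is not rotating, then $D$ is injective on $\Z^{\F_H}$ by Lemma~\ref{lem:kernel}, so $\pi$ is a bijection on vertices. If $\pi(h)$ and $\pi(h')$ are adjacent, then $D(h'-h)=\pm\chi_f$ for some $f\in\F_H$. Injectivity shows that $h$ and $h'$ are adjacent.
\end{proof}

This already reproves Theorem~\ref{thm:wk} and extends it to all unbalanced embeddings.

\section{Rotating components}\label{sec:rotating}
Let $H$ be rotating, and choose the signs so that $\sum\chi_f=0$. Let $\Gamma$ be the simple graph on $\F(G)$ in which two faces are adjacent when they have a common vertex. The following description adapts Propp's correspondence between matchings and orientations of the dual \cite{Propp}.

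\begin{proposition}\label{prop:sourcesink}
The graph $\Gamma$ is connected and locally connected. There is an isomorphism $M\mapsto\omega_M$ from $H$ onto a component of $S(\Gamma)$, under which adding $\chi_f$ corresponds to reversing the edges at a source $f$, and subtracting $\chi_f$ to reversing the edges at a sink $f$.
\end{proposition}
\begin{proof}
Connectedness follows from that of the face dual. At a vertex of a face $f$, the faces other than $f$ form a clique of $\Gamma$. The cliques at the two ends of an edge of $f$ both contain the face across that edge. Hence the neighbourhood of $f$ in $\Gamma$ is connected.

Let $M\in V(H)$ and $v\in V(G)$. By Lemma~\ref{lem:incidence}, the sectors at $v$ belong to distinct faces. List these faces in the sense of rotation given by Lemma~\ref{lem:balanced}, starting from the edge $e\in M$ at $v$. A face $f$ is first in the list exactly when $\chi_f(e)=-1$, and last exactly when $\chi_f(e)=1$. Let $\omega_M$ be the digraph on $\F(G)$ with an arc $f\to g$ whenever $f$ precedes $g$ at some vertex.

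A face $f$ is a source of $\omega_M$ if and only if it is first at all its vertices, that is, if and only if $M+\chi_f$ is a perfect matching. Passing to $M+\chi_f$ moves $f$ from the first to the last place at each of its vertices and changes nothing else. It therefore reverses exactly the arcs at $f$. In the same way, sinks correspond to subtracting $\chi_f$.

A directed cycle, even one of length two, contains no source or sink. It would survive every flip, and none of its faces would lie in $\F_H$. Since $\F_H=\F(G)$, the digraph $\omega_M$ is an acyclic orientation of $\Gamma$. It determines the list at every vertex, and hence determines $M$. The map $M\mapsto\omega_M$ is thus injective and takes the neighbours of $M$ onto the neighbours of $\omega_M$, as required.
\end{proof}

Let $f_1,\ldots,f_n$ be a topological order of $\omega_M$, so that all arcs point forward. We may flip the faces in this order, and obtain a closed walk
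\begin{equation}\label{eq:turn}
 M=M_0,M_1,\ldots,M_n=M,\qquad M_i=M+\chi_{f_1}+\cdots+\chi_{f_i}.
\end{equation}
The sequence $f_{i+1},\ldots,f_n,f_1,\ldots,f_i$ is a topological order of $\omega_{M_i}$. By Lemma~\ref{lem:kernel}, the matchings $M_0,\ldots,M_{n-1}$ are distinct.

The digraph $\omega_M$ is defined whenever all faces are allowed and the embedding is balanced. The argument just given shows that the component of $M$ is then rotating if and only if $\omega_M$ is acyclic. Rotation can therefore be recognized from a single matching.

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:main}.}
A component that is not rotating is median by Proposition~\ref{prop:heights}, and $K_2$ and $C_4$ are median. Let $H$ be rotating. If $n=2$, then $H\cong S(K_2)=K_2$.

Suppose that $n=3$ or $n\geq5$. Split $f_1,\ldots,f_n$ into three consecutive nonempty blocks $B_1,B_2,B_3$, each of size less than $n/2$. The walk \eqref{eq:turn} passes through matchings $N_1=M,N_2,N_3$ with $N_{i+1}=N_i+D\one_{B_i}$, indices being taken modulo three. By Lemma~\ref{lem:kernel}, the signed flip counts of any walk from $N_i$ to $N_{i+1}$ form a vector $\one_{B_i}+k\one$. If $k\neq0$, the walk has length at least $n-|B_i|>|B_i|$. A shortest walk therefore adds $\chi_f$ once for each $f\in B_i$ and does nothing else.

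It follows that a vertex of $I_H(N_1,N_2)\cap I_H(N_3,N_1)$ can be written as
\[
 N_1+D\one_B=N_1-D\one_{B'},\qquad B\subseteq B_1,\quad B'\subseteq B_3 .
\]
The vector $\one_B+\one_{B'}$ lies in the kernel of $D$ and vanishes on $B_2$. It is therefore zero, and the vertex is $N_1$. By symmetry, $I_H(N_1,N_2)\cap I_H(N_2,N_3)=\{N_2\}$. Since $N_1\neq N_2$, the triple has no median.

Finally let $n=4$. If $f_1f_2,f_2f_3,f_3f_4,f_4f_1$ are all edges of $\Gamma$, then every $\omega_{M_i}$ has a directed Hamiltonian path. It has just one source and one sink, so every $M_i$ has degree two and $H\cong C_4$. Otherwise, after moving the starting point of \eqref{eq:turn}, we may assume that $f_1f_2\notin E(\Gamma)$. Then $f_2$ is also a source of $\omega_M$. The matchings $M_1$, $M_3$, and $M+\chi_{f_2}$ are distinct by Lemma~\ref{lem:kernel}, and all are adjacent to both $M_0$ and $M_2$. A median graph is a subgraph of a hypercube, in which two vertices have at most two common neighbours. Hence $H$ is not median.\hfill$\square$

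\medskip
\noindent\emph{Proof of Theorem~\ref{thm:metric}.}
Take $M_*=M$. A walk from $M$ to $N$ lifts to a walk from $0$ to some $h\in V(\widetilde H)$ with $Dh=N-M$, and its length is at least $\|h\|_1$. For the reverse inequality, Proposition~\ref{prop:heights} shows that it suffices to prove that every solution $h\in\Z^{\F_H}$ lies in $\widetilde H$. If $H$ is not rotating, there is only one solution. If $H$ is rotating, any two solutions differ by a multiple of $\one$. Translation by $\one$ preserves $P$, and $\one\in V(\widetilde H)$ by \eqref{eq:turn}. This translation therefore preserves $\widetilde H$, and the formula follows.

Let $H$ be nonrotating, and identify it with $\widetilde H$. For $f\in\F_H$, the flips of $f$ are the edges that change $h_f$, and each changes it by one. Two vertices with the same value of $h_f$ are joined by a shortest path on which $h_f$ is constant. Thus the vertices of $T_f$ are the values of $h_f$, with consecutive values adjacent. For $f\notin\F_H$ the quotient is a single vertex. Each $T_f$ is therefore a path, and the distance in their product is the $\ell_1$-distance.\hfill$\square$

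\section{Realization of components}\label{sec:realization}
We begin with median graphs. Let $H$ be a finite median graph and $\J$ its set of $\Theta$-classes. There is an isometric embedding $y\colon V(H)\to\{0,1\}^{\J}$ in which the edges of a class $J$ are those that change $y_J$. Up to complementing and permuting coordinates, it is the only isometric embedding in a hypercube with no constant coordinate; see \cite{HIK}. Medians are computed coordinatewise. It is well known that median graphs are described by clauses in two variables, and we need a form of this fact that uses only the edges of $H^\tau$.

\begin{lemma}\label{lem:clauses}
For each edge $JK$ of $H^\tau$, exactly one pair $(a_{JK},a_{KJ})\in\{0,1\}^2$ is not a value of $(y_J,y_K)$. Call $z\in\{0,1\}^{\J}$ \emph{admissible} if $(z_J,z_K)\neq(a_{JK},a_{KJ})$ for all edges $JK$ of $H^\tau$. Then $y$ maps $H$ isomorphically onto a component of the graph of admissible vectors.
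\end{lemma}
\begin{proof}
Let $uv\in J$ and $vw\in K$ lie in no common $4$-cycle. The vertices $u,v,w$ give three values of $(y_J,y_K)$. If a vertex $t$ differed from $v$ in both coordinates, the median of $u,w,t$ would complete a $4$-cycle. So the fourth value does not occur.

The image of $y$ is connected and consists of admissible vectors. Let $z$ arise from $y(v)$ by changing a coordinate $J$, and suppose that $z$ is not in the image. We must show that $z$ is not admissible. Take a shortest path from $v$ to a vertex $w$ with $y_J(w)=z_J$. It has length at least two; let its last three vertices be $u',u,w$. Then $uw\in J$, and $u'u$ lies in a class $K\neq J$. These two edges lie in no common $4$-cycle, since the fourth vertex would be a closer choice of $w$. Hence $JK$ is an edge of $H^\tau$, and its missing pair is $(y_J(w),y_K(u'))$. A shortest path changes $y_K$ at most once, so $y_K(u')=y_K(v)=z_K$. The missing pair is thus $(z_J,z_K)$.
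\end{proof}

In the other direction we use a simple observation.

\begin{lemma}\label{lem:share}
If flips of two faces at a matching $M$ give distinct edges of $R(G;\F)$ that lie in no common $4$-cycle, then the two faces share an edge.
\end{lemma}
\begin{proof}
Flips of vertex-disjoint faces can be performed independently and span a $4$-cycle. So the faces have a common vertex, and both contain the edge of $M$ at that vertex.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:surface}.}
Assume (ii). By Proposition~\ref{prop:heights} and the proof of Theorem~\ref{thm:metric}, the graph $H$ is median and each height $h_f$, $f\in\F_H$, takes exactly two values. The heights thus embed $H$ isometrically in a hypercube, and the $\Theta$-classes correspond to the faces in $\F_H$. By Lemma~\ref{lem:share}, $H^\tau$ is isomorphic to a subgraph of the face dual. It therefore embeds in $\Sigma$.

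Assume (i). If $H=K_1$, take $G=K_2$ and $\F=\varnothing$. Otherwise embed $H^\tau$ in $\Sigma$, thicken its vertices to discs and its edges to bands, and cut each band across its middle. We obtain closed discs $\Delta_J$, $J\in\J$, with disjoint interiors. Two of them meet in a boundary arc $e_{JK}$ if $JK$ is an edge of $H^\tau$, and are disjoint otherwise. The arcs $e_{JK}$ are pairwise disjoint, and the discs do not cover $\Sigma$.

Let $G$ be the union of the boundaries of the discs, with each $e_{JK}$ as a single edge. Subdivide every remaining boundary arc into three or four edges, and every remaining boundary circle into four; call these edges \emph{private}. Choose the lengths so that the boundary of each $\Delta_J$ is an even cycle whose edges can be coloured alternately $0$ and $1$, with $e_{JK}$ receiving colour $1-a_{JK}$. The edge $e_{JK}$ thus has one colour in $\Delta_J$ and one in $\Delta_K$. The graph $G$ is simple, and the interiors of the discs form a set $\F\neq\F(G)$ of even faces.

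For an admissible vector $z$, let $M_z$ consist of the edges that have colour $z_J$ in every disc $\Delta_J$ containing them. A vertex of degree two is covered once by $M_z$. An end of $e_{JK}$ meets three edges. The private edge of $\Delta_J$ lies in $M_z$ exactly when $z_J=a_{JK}$, the private edge of $\Delta_K$ exactly when $z_K=a_{KJ}$, and $e_{JK}$ exactly when neither equality holds. Admissibility excludes both holding, so $M_z$ is a perfect matching. Its private edges determine $z$.

Let $z'$ arise from $z$ by changing the coordinate $J$. If $z'$ is admissible, then $z_K\neq a_{KJ}$ for every neighbour $K$ of $J$. The matchings $M_z$ and $M_{z'}$ then differ exactly on the boundary of $\Delta_J$. If $z'$ is not admissible, then $z_K=a_{KJ}$ for some neighbour $K$. The ends of $e_{JK}$ are then matched by private edges of $\Delta_K$, so $\Delta_J$ is not $M_z$-alternating. Hence $z\mapsto M_z$ maps the graph of admissible vectors isomorphically onto a union of components of $R(G;\F)$. By Lemma~\ref{lem:clauses}, one of them is $H$. In it, the flips of $\Delta_J$ are the edges of the class $J$, so the corresponding quotient has one edge.\hfill$\square$

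\medskip
For source-to-sink graphs we first build a cubic map whose faces correspond to the vertices of $\Gamma$.

\begin{lemma}\label{lem:cubic}
Let $\Gamma$ be connected and locally connected, with at least three vertices. There is a loopless cubic multigraph $L$, with edges labelled by edges of $\Gamma$, such that
\begin{enumerate}
\item[(a)] the labels at each vertex of $L$ are the three sides of a triangle of $\Gamma$, and every triangle arises in this way;
\item[(b)] for each $a\in V(\Gamma)$, the edges whose labels contain $a$ form a single cycle $C_a$, possibly of length two.
\end{enumerate}
\end{lemma}
\begin{proof}
Every edge of $\Gamma$ lies in a triangle, because one of its ends has a connected neighbourhood with at least two vertices. Take two vertices for each triangle and join them by three edges labelled with its sides. This gives a multigraph satisfying (a). In any such multigraph, the edges whose labels contain $a$ form a nonempty $2$-regular subgraph $C_a$. Among the loopless cubic multigraphs satisfying (a), choose one in which the subgraphs $C_a$ have the fewest cycles in total.

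Suppose that some $C_a$ has more than one cycle. To each of its cycles assign the set of neighbours $b$ of $a$ for which the label $ab$ occurs on that cycle. These sets are nonempty and cover the neighbourhood of $a$. By (a), any two adjacent neighbours of $a$ lie together in one of them. As the neighbourhood is connected, two of the sets intersect. Thus there are edges $uv$ and $u'v'$ on different cycles of $C_a$ with the same label $ab$.

Replace these edges by $uu',vv'$ or by $uv',vu'$, keeping the label. Both replacements preserve (a), create no loop, and merge two cycles of $C_a$. If the old edges lie on different cycles of $C_b$, both replacements merge those cycles as well. If they lie on one cycle of $C_b$, one of the replacements leaves it a single cycle. No other $C_c$ changes. The total number of cycles can therefore be reduced, a contradiction.
\end{proof}

\begin{proposition}\label{prop:realize}
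Let $\Gamma$ be as in Lemma~\ref{lem:cubic}, and let $K$ be a component of $S(\Gamma)$. There is an embedded graph $G$, with all faces even, such that $K$ is isomorphic to a component of $R(G;\F(G))$.
\end{proposition}
\begin{proof}
Attach a disc to $L$ along each cycle $C_a$. Every edge lies on two discs, and at every vertex three corners close up to a disc neighbourhood. Since $\Gamma$ is connected, so is $L$. We thus obtain a surface in which $L$ has one face for each $a\in V(\Gamma)$.

An acyclic orientation $\omega$ orders each triangle linearly. At each vertex of $L$, \emph{mark} the half-edge labelled by the side joining the first and last vertices of its triangle. Suppose that we reverse the edges at a source $a$. A triangle ordered $a,b,c$ becomes $b,c,a$, and its mark moves from $ac$ to $ab$. So every half-edge of $C_a$ changes between marked and unmarked, and no other half-edge changes. In particular, the parity of the number of marks on an edge of $L$ is the same for all $\omega\in V(K)$.

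Form $G$ by replacing each edge of $L$ with a path of length three if this parity is even, and of length two if it is odd. Then $G$ is simple. For each $\omega\in V(K)$ there is a unique perfect matching $M_\omega$ of $G$ that uses the marked half-edge at every vertex of $L$. Reversing the edges at a source or sink $a$ changes $M_\omega$ exactly on the subdivided cycle $C_a$. Running through a topological order shows that every $a$ is a source of some $\omega\in V(K)$. Hence every face is alternating for some matching, and is even.

Conversely, suppose that the face of $a$ is $M_\omega$-alternating. Then the marked side of every triangle at $a$ contains $a$, so $a$ is never the middle vertex. For adjacent neighbours $b,c$ of $a$, the edges $ab$ and $ac$ therefore both leave $a$ or both enter it. By local connectedness, $a$ is a source or a sink.

It remains to see that $\omega\mapsto M_\omega$ is injective on $K$. The moves preserve the cyclic order of each triangle, and the cyclic order and the marked side together determine the linear order. Since every edge lies in a triangle, $M_\omega$ determines $\omega$.
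\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:class}.}
By Theorem~\ref{thm:main}, a nonmedian component is rotating and has $n\geq3$. It has the stated form by Proposition~\ref{prop:sourcesink}. If $\F\neq\F(G)$, no component is rotating. Conversely, every finite graph embeds in some orientable surface, so Theorem~\ref{thm:surface} realizes every finite median graph on an orientable surface with $\F\neq\F(G)$. Proposition~\ref{prop:realize} realizes the remaining graphs.\hfill$\square$

\section{Consequences and limitations}\label{sec:consequences}
For two large classes of embeddings, the hypothesis of Theorem~\ref{thm:wk} can simply be omitted.

\begin{corollary}\label{cor:unbalanced}
Let $G$ be a nonbipartite graph embedded in an orientable surface, or a bipartite graph cellularly embedded in a nonorientable surface. For every set $\F$ of even faces, all components of $R(G;\F)$ are median.
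\end{corollary}
\begin{proof}
In the first case $G$ has a two-sided odd cycle, and in the second it has a one-sided even cycle. The embedding is not balanced, so Theorem~\ref{thm:main} applies.
\end{proof}

An example is the toroidal grid $C_{2k}\mathbin{\square}C_{2l+1}$, where $k\geq2$ and $l\geq1$, with all squares allowed. Match all copies of $C_{2k}$ in the same way. Between two consecutive copies, every second square is alternating, and after these are flipped the others become alternating. This component has $\F_H=\F(G)$, so the results of \cite{WangKang} do not cover it.

Liang and Zhang \cite{LiangZhang} raise the problem of deciding when two perfect matchings of a graph on a surface lie in the same component, and solve it for nanotubes and toroidal polyhexes. Heights give a general answer, by a variant of Propp's argument of flipping faces where the height difference is largest \cite{Propp}.

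Let $M,N\in\M(G)$, and let $h\in\Z^\F$ satisfy $Dh=N-M$. Change the sign vectors so that $h\geq0$. Define a digraph $Q(M,h)$ on $\{f:h_f>0\}$ as follows. For each edge $e$ and each two of these faces with $\chi_f(e)=1$ and $\chi_g(e)=-1$, draw $f\to g$ if $e\notin M$, and $g\to f$ if $e\in M$.

\begin{proposition}\label{prop:same}
Two perfect matchings $M,N$ lie in the same component of $R(G;\F)$ if and only if $Dh=N-M$ for some $h\in\Z^\F$ such that $Q(M,h)$ is acyclic.
\end{proposition}
\begin{proof}
Suppose that they lie in one component $H$. Take $M_*=M$ and any $h\in V(\widetilde H)$ with $\pi(h)=N$, extended by zero to $\F$. By Proposition~\ref{prop:heights}, there is a walk from $M$ to $N$ that adds each $\chi_f$ exactly $h_f$ times and does nothing else. The head of an arc cannot be flipped before the first flip of its tail, since the corresponding edge would receive the value $-1$ or $2$. Ordering the faces by their first flips shows that $Q(M,h)$ is acyclic.

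For the converse we use induction on $\max h$, the case $h=0$ being trivial. Let $B$ be the set of faces where $h$ is largest. Add the vectors $\chi_f$, $f\in B$, to $M$ in a topological order of $Q(M,h)$. To see that each step is a flip, consider an edge $e$ between $f\in B$ and another face $g$, and put $h_g=0$ if $g\notin\F$. Then
\[
 N(e)-M(e)=\chi_f(e)(h_f\pm h_g)\in\{-1,0,1\}.
\]
If $g\in B$, this forces $\chi_g(e)=-\chi_f(e)$, and the arc defined by $e$ ensures that the value of $e$ stays in $\{0,1\}$ and returns to $M(e)$. If $g\notin B$, then $h_f\pm h_g\geq1$, so $M(e)+\chi_f(e)=N(e)$. In this case any arc defined by $e$ leaves $B$.

We thus reach the matching $M'=M+D\one_B$. All arcs of $Q(M,h)$ between $B$ and its complement leave $B$, so reversing them preserves acyclicity. The digraph $Q(M',h-\one_B)$ is a subdigraph of the result, and induction applies.
\end{proof}

By Lemma~\ref{lem:kernel}, there is at most one candidate $h$ unless all faces are allowed and the embedding is balanced. In that case it suffices to try the at most $n$ solutions with a zero entry. Indeed, the vector used in the first part of the proof vanishes outside $\F_H$, and in a rotating component any solution may be used. The test therefore runs in polynomial time.

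Next we show that no single surface realizes all median graphs. For a graph $\Gamma$, let $I(\Gamma)$ be the graph of its independent sets, two being adjacent when they differ in one vertex. Say that a graph \emph{occurs on} $\Sigma$ if it is isomorphic to a component of some $R(G;\F)$ with $G$ embedded in $\Sigma$.

\begin{corollary}\label{cor:genus}
The graph $I(\Gamma)$ occurs on $\Sigma$ if and only if $\Gamma$ embeds in $\Sigma$. In particular, the star $K_{1,m}=I(K_m)$ occurs on $\Sigma$ if and only if $K_m$ embeds in $\Sigma$. A tree occurs on the sphere if and only if its maximum degree is at most four.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:median}, $I(\Gamma)$ is median, with one $\Theta$-class for each vertex of $\Gamma$. Two incident edges in classes $a$ and $b$ can fail to lie in a $4$-cycle only if $ab\in E(\Gamma)$, and for every such pair this happens at the empty set. So the $\tau$-graph is $\Gamma$, as in \cite{KK}, and Theorem~\ref{thm:surface} gives sufficiency. For necessity, the edges at the empty set are flips of distinct faces, and Lemma~\ref{lem:share} exhibits $\Gamma$ as a subgraph of the face dual.

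In the same way, a vertex of degree at least five in a tree forces $K_5$ into the dual. The $\tau$-graph of a tree is its line graph. If the maximum degree is at most four, its blocks are complete graphs on at most four vertices, so it is planar.
\end{proof}

Theorem~\ref{thm:class} is a statement about components, and it fails for entire resonance graphs. We use the theorem of Edmonds \cite{Edmonds}: a nonnegative vector on $E(G)$ is a convex combination of perfect matchings if and only if its sum is one at every vertex and at least one on the edges leaving every vertex set of odd size.

\begin{proposition}\label{prop:star}
No resonance graph $R(G;\F)$ is isomorphic to $K_{1,m}$ with $m\geq4$.
\end{proposition}
\begin{proof}
Suppose otherwise, and choose signs so that the centre is $M$ and the leaves are $M+\chi_{f_i}$ for $1\leq i\leq m$. Put $x=M+\frac13\sum_i\chi_{f_i}$. An edge lying on $j$ of these faces has value $1-j/3$ if it belongs to $M$, and $j/3$ otherwise. As $j\leq2$, the vector $x$ is nonnegative and is positive on the boundary of every $f_i$. Its sum at each vertex is one.

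The sum of $3x$ over the edges leaving a set of odd size is an odd integer. If it were one, the cut would contain exactly one edge of positive value, and that value would be $1/3$. This edge lies on some $f_i$, whose boundary must cross the cut again in an edge of positive value. So the sum is at least three.

By Edmonds' theorem, $x=M+\sum_i\lambda_i\chi_{f_i}$ with $\sum_i\lambda_i\leq1$. The star is not rotating, because by \eqref{eq:turn} a rotating component other than $K_2$ contains a cycle. The vectors $\chi_{f_i}$ are therefore linearly independent by Lemma~\ref{lem:kernel}. Hence every $\lambda_i$ equals $1/3$, and $m\leq3$.
\end{proof}

We close with examples concerning the exceptions in Theorem~\ref{thm:main} and the condition on $T_f$ in Theorem~\ref{thm:surface}.

\begin{example}
Join two points of the sphere by $k\geq2$ internally disjoint paths of length three, and allow all faces. There are $k$ perfect matchings, and they form a rotating component, which is $K_2$ for $k=2$ and $C_k$ for $k\geq3$. Both exceptions in Theorem~\ref{thm:main} therefore occur. The embedding of $K_4$ in the projective plane with three quadrilateral faces is balanced, and its resonance graph is a triangle. Thus the first part of Corollary~\ref{cor:unbalanced} needs orientability.
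\end{example}

\begin{example}
Take the benzenoid shaped as a regular hexagon with three cells on each side, and allow its inner faces. Its resonance graph is the covering graph of the lattice of plane partitions in a $3\times3\times3$ box. The $\tau$-graph is the $3\times3\times3$ grid. This grid is bipartite, with $27$ vertices and $54$ edges, and so is not planar. Hence the condition on $T_f$ cannot be deleted from Theorem~\ref{thm:surface}. A description of all median graphs that occur on a given surface remains open.
\end{example}

\subsection*{Declaration of AI assistance}
The results and text of this paper were produced by an AI model.

\begin{thebibliography}{99}
\small
\bibitem{CTZ} Z.~Che, N.~Tratnik, and P.~\v Zigert Pleter\v sek, Isomorphic daisy cubes based on their $\tau$-graphs, arXiv:2603.25662 (2026).
\bibitem{DMR} M.~Develin, M.~Macauley, and V.~Reiner, Toric partial orders, \emph{Trans. Amer. Math. Soc.} 368 (2016), 2263--2287.
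\bibitem{Edmonds} J.~Edmonds, Maximum matching and a polyhedron with $0,1$-vertices, \emph{J. Res. Nat. Bur. Standards} 69B (1965), 125--130.
\bibitem{FKM} S.~Fiorini, S.~Kober, and C.~McFarland, Odd faces as a parameter for maximum independent set in embedded graphs, arXiv:2611.21256 (2026).
\bibitem{GKMP} P.~Gopalan, P.~G.~Kolaitis, E.~Maneva, and C.~H.~Papadimitriou, The connectivity of Boolean satisfiability: computational and structural dichotomies, \emph{SIAM J. Comput.} 38 (2009), 2330--2355.
\bibitem{HIK} R.~Hammack, W.~Imrich, and S.~Klav\v zar, \emph{Handbook of Product Graphs}, second edition, CRC Press, 2011.
\bibitem{KS} K.~Kimura and A.~Suzuki, Trichotomy for the reconfiguration problem of integer linear systems, arXiv:1911.02786 (2019).
\bibitem{KK} S.~Klav\v zar and M.~Kov\v se, Partial cubes and their $\tau$-graphs, \emph{European J. Combin.} 28 (2007), 1037--1042.
\bibitem{LamZhang} P.~C.~B.~Lam and H.~Zhang, A distributive lattice on the set of perfect matchings of a plane bipartite graph, \emph{Order} 20 (2003), 13--29.
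\bibitem{LiangZhang} L.~Liang and H.~Zhang, The resonance graphs of nanotubes and toroidal polyhexes, arXiv:2609.19766 (2026).
\bibitem{Lins} S.~Lins, Combinatorics of orientation reversing polygons, \emph{Aequationes Math.} 29 (1985), 123--131.
\bibitem{Pretzel} O.~Pretzel, On reorienting graphs by pushing down maximal vertices, \emph{Order} 3 (1986), 135--153.
\bibitem{Propp} J.~Propp, Lattice structure for orientations of graphs, arXiv:math/0209005.
\bibitem{Thurston} W.~P.~Thurston, Conway's tiling groups, \emph{Amer. Math. Monthly} 97 (1990), 757--773.
\bibitem{TratnikYe} N.~Tratnik and D.~Ye, Resonance graphs and perfect matchings of graphs on surfaces, arXiv:1710.00761 (2017).
\bibitem{Vesel} A.~Vesel, Characterization of resonance graphs of catacondensed hexagonal graphs, \emph{MATCH Commun. Math. Comput. Chem.} 53 (2005), 195--208.
\bibitem{WangKang} G.~Wang and K.~Kang, A proof of the Tratnik--Ye medianity conjecture of resonance graphs on surfaces, arXiv:2609.12009 (2026).
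\bibitem{WZY} X.~Wang, X.~Zhao, and H.~Yao, A class of non-matchable distributive lattices, arXiv:1810.07332 (2018).
\bibitem{ZGC} F.~Zhang, X.~Guo, and R.~Chen, $Z$-transformation graphs of perfect matchings of hexagonal systems, \emph{Discrete Math.} 72 (1988), 405--415.
\bibitem{ZLS} H.~Zhang, P.~C.~B.~Lam, and W.~C.~Shiu, Resonance graphs and a binary coding for the 1-factors of benzenoid systems, \emph{SIAM J. Discrete Math.} 22 (2008), 971--984.
\bibitem{ZhangQian} W.~Zhang and J.~Qian, Flips on homologous orientations of surface graphs with prescribed forbidden facial circuits, arXiv:2011.07481 (2020).
\end{thebibliography}

\end{document}
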